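\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Three distance theorems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every totally irrational $\alpha\in\R^d$ and every $N>d$ we tile the $d$-torus by $N$ small polytopes, attached to the points $0,\alpha,\dots,(N-1)\alpha$, using at most $d+2$ different pieces. The pieces are $d+1$ parallelotopes and a union of two of them. The number $d+2$ is optimal among tilings whose piece changes a bounded number of times along the orbit. We also prove the dual statement: $\Z^d$ can be enumerated so that, on every initial segment, the values of $\ip{x}{\alpha}$ modulo one have at most $d+2$ gap lengths, and no enumeration does better.
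\end{abstract}

\maketitle

\section{Introduction}

The three distance theorem, conjectured by Steinhaus and proved by S\'os \cite{Sos} and others, says that the points $0,\alpha,\dots,(N-1)\alpha$ cut the circle into arcs of at most three lengths. If there are three, one is the sum of the other two. For a vector $\alpha\in\R^d$ this suggests two problems, which are dual to each other.
\begin{enumerate}
\item[(i)] For each $N$, tile $\T^d=\R^d/\Z^d$ by $N$ small tiles, attached to the points $0,\alpha,\dots,(N-1)\alpha$, with as few different tiles as possible up to translation.
\item[(ii)] Exhaust $\Z^d$ by finite sets on which the values of $\ip{x}{\alpha}$ modulo $1$ have as few gap lengths as possible.
\end{enumerate}
Throughout, $\alpha$ is \emph{totally irrational}: the numbers $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$.

Zhukova and Shutov \cite{ZS} describe the extension of the three distance theorem to $\T^2$ as a well-known open problem. Chevallier studied tilings by convex polytopes in any dimension \cite{Che97}. For $d=2$ he constructed triangulations with the prescribed vertices, with diameters tending to zero, and with at most ten different triangles \cite{Che14}. The most recent progress is due to Arnoux, Berth\'e, Kim, Steiner and Thuswaldner \cite[Theorem 1.2]{ABKST}. For $d\in\{2,3\}$ and almost every $\alpha$, they solve problem (i) with $2d+2$ pieces, which have fractal boundary. The restrictions on $d$ and $\alpha$ come from their use of the strong convergence of Brun's algorithm. They ask whether Chevallier's bound of ten can be improved with pieces that have smooth boundary. A different generalization, which counts nearest neighbour distances instead of tiles, is studied in \cite{HM22,Shu}.

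In problem (ii) the sets have to depend on $\alpha$ in general. For $d\ge2$ and almost every $\alpha$, Haynes and Marklof \cite{HM20} showed that cubes give an unbounded number of gap lengths. In \cite[Theorem 1.1]{ABKST} Brun's algorithm is used to produce an increasing family of connected sets with $d+1$ gap lengths. These sets are shown to contain arbitrarily large balls when $d=2$.

We will show that $d+2$ suffices in both problems, in every dimension and with no Diophantine condition. A \emph{Kronecker tessellation of order $N$} is a list of compact sets $T(0),\dots,T(N-1)\subset\R^d$, each containing $0$ and equal to the closure of its interior, such that the sets
\[
n\alpha+m+T(n),\qquad 0\le n<N,\quad m\in\Z^d,
\]
cover $\R^d$ and overlap only in null sets. The sets $T(n)$ are its \emph{pieces}. Let $\|z\|$ be the Euclidean distance from $z$ to $\Z^d$, and for real $t>0$ put
\[
\rho(t)=\max_{z\in\R^d}\ \min_{0\le n<t}\|z-n\alpha\|.
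\]
This function is positive and non-increasing, and it tends to $0$. Every Kronecker tessellation of order $N$ has a piece of diameter at least $\rho(N)$.

\begin{theorem}\label{thm.main}
For each $d\ge1$ there is a constant $C=C(d)$ with the following property. For every totally irrational $\alpha\in\R^d$ and every $N>d$ there is a Kronecker tessellation of order $N$ whose pieces belong to a list $Q_0,\dots,Q_d,Q_*$, where
\begin{enumerate}[(a)]
\item $Q_0,\dots,Q_d$ are parallelotopes, and $Q_*$ is the union of $Q_{d-1}$ and a translate of $Q_d$, joined along a common facet,
\item each piece is used for a block of consecutive values of $n$, and
\item each piece has diameter at most $C\rho(N/C)$.
\end{enumerate}
For infinitely many $N$ the piece $Q_*$ is not needed.
\end{theorem}

For $d=1$ the pieces are the intervals of the classical theorem. For $d=2$ we get four polygons, and for $d=3$ five polyhedra, in place of the six and eight fractal pieces of \cite{ABKST}. If $\alpha$ is badly approximable then $\rho(t)\ll t^{-1/d}$ by transference \cite[Chapter V]{Cas}, so the diameters have the optimal order $N^{-1/d}$.

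Property (b) is also a feature of the classical theorem. Our next result shows that under a much weaker form of it the number $d+2$ cannot be lowered, whatever the shape of the pieces, even if we only count their volumes.

\begin{theorem}\label{thm.lower}
Consider a Kronecker tessellation of order $N$ whose pieces lie in the ball of radius $\varepsilon$ about $0$. Suppose that $\{0,\dots,N-1\}$ splits into $b$ blocks of consecutive integers on each of which $T(n)$ is constant, and that $2(b+1)\varepsilon<1$. Then the pieces have at least $d+1$ different volumes. If in addition $\|N\alpha\|>2b\varepsilon$, then they have at least $d+2$ different volumes.
\end{theorem}

The sequence $N\alpha$ is equidistributed. So, for every $\alpha$, a sequence of tessellations with $b\varepsilon\to0$ has at least $d+2$ pieces for all $N$ outside a set of density zero. We do not know whether the restriction on $b$ can be removed.

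In the plane we also improve Chevallier's bound in its original form. Together with Theorem \ref{thm.main}, this answers the question from \cite{ABKST} mentioned above, with polygons as pieces.

\begin{theorem}\label{thm.tri}
For every totally irrational $\alpha\in\R^2$ and every $N\ge3$ there is a $\Z^2$-invariant triangulation of $\R^2$, with vertex set $\{n\alpha:0\le n<N\}+\Z^2$, that has at most eight triangles up to translation. Their diameters are at most $C\rho(N/C)$, where $C$ is an absolute constant.
\end{theorem}

We turn to problem (ii). The \emph{gap lengths} of a finite set $S\subset\Z^d$ are the lengths of the arcs into which the points $\ip{x}{\alpha}$, $x\in S$, cut $\R/\Z$. Here the answer is sharp without any side condition.

\begin{theorem}\label{thm.enum}
For every totally irrational $\alpha\in\R^d$ there is an enumeration $x_1,x_2,\dots$ of $\Z^d$ such that $\{x_1,\dots,x_N\}$ has at most $d+2$ gap lengths for every $N$. When it has $d+2$, one is the sum of two others, and for infinitely many $N$ it has exactly $d+1$. On the other hand, every enumeration of $\Z^d$ has infinitely many initial segments with at least $d+2$ gap lengths.
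\end{theorem}

If we do not ask for every cardinality, then the sets can be taken to be convex.

\begin{theorem}\label{thm.convex}
There is a constant $C=C(d)$ such that, for every totally irrational $\alpha\in\R^d$, the following holds for infinitely many $N$. There is a bounded convex set $K\subset\R^d$, containing the ball of radius $1/(C\rho(N/C))$ about $0$, such that $K\cap\Z^d$ has $N$ elements and exactly $d+1$ gap lengths.
\end{theorem}

Thus sets with $d+1$ gap lengths can contain arbitrarily large balls in every dimension. We make no claim about their connectedness, or about the particular sets produced by Brun's algorithm.

Our tiles are spanned by the projections of $d$ vectors from a basis of a lattice in $\R^{d+1}$. Haynes and Koivusalo \cite{HK} used such parallelotopes to construct bounded remainder sets, changing the basis one vector at a time while preserving a positivity condition. Tilings by projected stepped hypersurfaces are well known \cite{AI,Che14}, and related toral tilings appear in the work of Zhuravlev \cite{Zhu}. To get small tiles for all $\alpha$ and $N$ we do not follow a single continued fraction expansion. We choose a new basis at each scale, using a theorem of Bruns and Gubeladze \cite{BG}, and then adjust it. For this reason the tessellations for different $N$ need not refine one another.

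In Section \ref{sec.bases} we define positive bases, deduce Theorem \ref{thm.main} from them, and then construct them. Theorems \ref{thm.lower} and \ref{thm.tri} are proved in Sections \ref{sec.lower} and \ref{sec.tri}. Section \ref{sec.dual} deals with problem (ii).

\section{Positive bases and stepped hypersurfaces}\label{sec.bases}

Write vectors in $\R^d\times\R$ as $u=(w(u),h(u))$, and call $h(u)$ the \emph{height} of $u$. Let $e=(0,1)$ and
\[
\Lambda=\{(n\alpha+m,n):n\in\Z,\ m\in\Z^d\}.
\]
Given a $\Z$-basis $v_0,\dots,v_d$ of $\Lambda$, we write $v_i=(w_i,h_i)$ and $e=\sum_i\theta_iv_i$, so that
\begin{equation}\label{eqn.relation}
\sum_{i=0}^d\theta_iw_i=0.
\end{equation}
Consider the basis consisting of $(\alpha,1)$ and the negatives of the first $d$ standard basis vectors. In it, the coordinates of $e$ are $1,\alpha_1,\dots,\alpha_d$. Hence for every basis the numbers $\theta_i$ are linearly independent over $\Q$. We call the basis \emph{positive} if
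\begin{enumerate}[(P1)]
\item $h_i>0$ for all $i$, and
\item $\theta_i>0$ for all $i$.
\end{enumerate}
Its \emph{total height} is $H=\sum_ih_i$ and its \emph{width} is $W=\sum_i|w_i|$. We will need the following supply of positive bases.

\begin{prop}\label{prop.bases}
There is a constant $C=C(d)$ such that the following hold for every totally irrational $\alpha$.
\begin{enumerate}[(a)]
\item For every $N>d$ there is a positive basis with $W\le C\rho(N/C)$ and
\begin{equation}\label{eqn.window}
H-\min(h_{d-1},h_d)\le N\le H.
\end{equation}
\item There are positive bases with arbitrarily large $H$ and $W\le C\rho(H/C)$.
\end{enumerate}
\end{prop}

The proof is postponed to the end of the section. We begin with the standard tiling attached to a positive basis. Put $b_i=h_0+\dots+h_{i-1}$, so that $b_0=0$ and $b_{d+1}=H$, and let
\[
Q_i=-\sum_{j<i}[0,1]w_j+\sum_{j>i}[0,1]w_j\qquad(0\le i\le d).
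\]

\begin{lemma}\label{lem.tiling}
For a positive basis, the sets
\begin{equation}\label{eqn.tiles}
w(y)+\sum_{j\ne i}[0,1]w_j,\qquad 0\le i\le d,\quad y\in\Lambda,\quad 0\le h(y)<h_i,
\end{equation}
form a face-to-face tiling of $\R^d$ by parallelotopes. Its vertices are the points $w(x)$ with $x\in\Lambda$ and $0\le h(x)<H$. Moreover, setting $T(n)=Q_i$ for $b_i\le n<b_{i+1}$ defines a Kronecker tessellation of order $H$. In particular $\rho(H)\le W$.
\end{lemma}

\begin{proof}
The cells $x+\sum_j[0,1]v_j$, $x\in\Lambda$, tile $\R^{d+1}$ face to face. Let $U$ be the union of those with $h(x)<0$. This is a closed set, and by (P1) it is preserved when we decrease coordinates with respect to $v_0,\dots,v_d$. By (P2), if $u\in U$ and $t>0$ then $u-te$ is an interior point of $U$. Also, $U$ contains all points of sufficiently negative height and no points of large height. So each line parallel to $e$ meets $\partial U$ exactly once, and $w$ maps $\partial U$ bijectively onto $\R^d$.

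The boundary $\partial U$ consists of the facets that separate a cell based at $x$ from a cell based at $y=x+v_i$, where $h(x)<0\le h(y)$. Their projections are the sets \eqref{eqn.tiles}. The cells containing a point $x\in\Lambda$ have base points with heights ranging from $h(x)-H$ to $h(x)$. Thus $x\in\partial U$ exactly when $0\le h(x)<H$.

Finally, the tile \eqref{eqn.tiles} equals $w(x)+Q_i$, where $x=y+v_0+\dots+v_{i-1}$. As $y$ varies, $x$ runs over the points of $\Lambda$ with $b_i\le h(x)<b_{i+1}$. This gives the tessellation. Each $Q_i$ contains $0$ and has diameter at most $W$, so $\rho(H)\le W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take the basis from Proposition \ref{prop.bases}(a), and its tessellation of order $H$. We must remove the points with $N\le n<H$. By \eqref{eqn.window} we have
\[
b_d\le N\qquad\text{and}\qquad b_{d-1}\le N-h_d\le b_d.
\]
So if $x\in\Lambda$ and $N\le h(x)<H$, then the tile attached to $x$ is $w(x)+Q_d$, and the tile attached to $x-v_d$ is $w(x-v_d)+Q_{d-1}$. We merge these two tiles and attach the result to $x-v_d$. The new piece is
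\[
Q_*=Q_{d-1}\cup(w_d+Q_d).
\]
With $R=-\sum_{j<d-1}[0,1]w_j$, its two parts are $R+[0,1]w_d$ and $w_d+R-[0,1]w_{d-1}$. They have the common facet $w_d+R$, and their union has diameter at most $W$.

The map $x\mapsto x-v_d$ is a bijection from the points of $\Lambda$ with height in $[N,H)$ to those with height in $[N-h_d,b_d)$. We therefore obtain a Kronecker tessellation of order $N$, given by
\[
T(n)=\begin{cases}
Q_i&\text{if } b_i\le n<b_{i+1}\text{ and } i\le d-2,\\
Q_{d-1}&\text{if } b_{d-1}\le n<N-h_d,\\
Q_*&\text{if } N-h_d\le n<b_d,\\
Q_d&\text{if } b_d\le n<N.
\end{cases}
\]
It satisfies (a), (b) and (c). The last assertion of the theorem follows from Proposition \ref{prop.bases}(b) and Lemma \ref{lem.tiling}, with $N=H$.
\end{proof}

It remains to construct the bases. A simplex with vertices in a lattice is \emph{unimodular} if its edge vectors at a vertex form a basis of the lattice. We use the following theorem of Bruns and Gubeladze \cite{BG}.

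\begin{theorem}\label{thm.BG}
For each $n$ there is a positive integer $c_n$ such that, for every $n$-dimensional polytope $P\subset\R^n$ with vertices in $\Z^n$, the dilate $c_nP$ is a union of unimodular simplices.
\end{theorem}

By a linear change of variables this applies to any lattice, with the same constant. Put $c=c_{d+1}$ and $A=2c(d+1)$. Our first step is to find a narrow basis whose total height has a prescribed order of magnitude.

\begin{lemma}\label{lem.scale}
For every integer $M\ge1$ there is a positive basis with
\[
\frac{M}{2d+1}\le H\le AM\qquad\text{and}\qquad W\le(2d+1)A\,\rho(M).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(M)$. Let $z_0,\dots,z_d$ be the vertices of a regular simplex in $\R^d$ with centre $0$ and inradius $2\rho$, so that $|z_i|=2d\rho$. The set $\{n\alpha:M\le n<2M\}$ is a translate of $\{n\alpha:0\le n<M\}$. Hence there are $g_i\in\Lambda$ with
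\[
M\le h(g_i)<2M\qquad\text{and}\qquad|w(g_i)-z_i|\le\rho.
\]
For every unit vector $\xi$ we have $\max_i\ip{\xi}{w(g_i)}\ge2\rho-\rho>0$. So $0$ is an interior point of the convex hull of the $w(g_i)$. It follows that $e$ is a positive combination of the $g_i$, and that the $g_i$ span $\R^{d+1}$.

Let $\Delta$ be the simplex with vertices $0,g_0,\dots,g_d$. Every non-zero $u\in c\Delta$ satisfies
\begin{equation}\label{eqn.cone}
0<h(u)\le2cM\qquad\text{and}\qquad|w(u)|\le(2d+1)\rho\,\frac{h(u)}{M}.
\end{equation}
By Theorem \ref{thm.BG}, $c\Delta$ is a union of unimodular simplices, and there are only finitely many of these. One of them contains $te$ for a sequence of positive $t$ tending to $0$. It therefore contains $0$, which must be one of its vertices because $0$ is a vertex of $c\Delta$. Its other vertices $v_0,\dots,v_d$ form a basis of $\Lambda$ with $\theta_i\ge0$. No $\theta_i$ vanishes, by linear independence. By \eqref{eqn.cone} the basis is positive, $H\le AM$, and
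\[
W\le(2d+1)\rho\,\frac HM\le(2d+1)A\rho.
\]
If $H\ge M$ we are done. Otherwise Lemma \ref{lem.tiling} gives $\rho\le\rho(H)\le W\le(2d+1)\rho H/M$, and so $H\ge M/(2d+1)$.
\end{proof}

The second step is to raise the total height to the exact level required. Suppose that a positive basis has $\theta_i>\theta_j$. Replacing $v_j$ by $v_j+v_i$ changes $\theta_i$ to $\theta_i-\theta_j$ and leaves the other coordinates of $e$ unchanged. The new basis is positive, and its total height is larger by $h_i$. We call this a \emph{move}. The moves in the next proof are those of a Jacobi--Perron step, carried out in an order that keeps the width under control.

\begin{lemma}\label{lem.grow}
Given a positive basis with total height $H_0\le N$ and width $W_0$, there is a positive basis that satisfies \eqref{eqn.window} and has
\[
W\le3\,(N/H_0)^{2(d+1)}\,W_0.
\]
\end{lemma}

\begin{proof}
We group the moves into rounds. Suppose that a round starts from a basis with total height $H$ and width $W$, and choose $j$ with $h_j\ge H/(d+1)$. For $0\le s\le1$ put
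\[
v_j(s)=v_j+\sum_{i\ne j}\left\lfloor\frac{s\theta_i}{\theta_j}\right\rfloor v_i.
\]
In the basis with $v_j(s)$ in place of $v_j$, the coordinates of $e$ are $\theta_j$ and the numbers $\theta_i-\lfloor s\theta_i/\theta_j\rfloor\theta_j$. These are non-negative and non-zero, so the basis is positive. The ratios of the $\theta_i$ are irrational, so no two of the integer parts jump at the same value of $s$. Thus, as $s$ increases from $0$ to $1$, the basis undergoes a finite sequence of moves. Writing $\{\cdot\}$ for the fractional part, we get from \eqref{eqn.relation} that
\[
w(v_j(s))=(1-s)w_j-\sum_{i\ne j}\left\{\frac{s\theta_i}{\theta_j}\right\}w_i.
\]
Hence $|w(v_j(s))|\le W$, however many moves have been made. At $s=1$ the $j$th coordinate of $e$ is the largest. We can therefore end the round with one more move, adding $v_j(1)$ to any other basis vector. All bases in the round have width at most $3W$, and the round multiplies the total height by at least $1+1/(d+1)$.

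Now perform rounds, starting from the given basis, and stop as soon as a move makes the total height exceed $N$. Suppose that $r$ rounds were completed before this move. Since $(1+1/(d+1))^{d+1}\ge2$, we have $r\le(d+1)\log_2(N/H_0)$. The final width is at most $3^{r+1}W_0$, which gives the stated bound. Relabel so that the last move added $v_{d-1}$ to $v_d$. The final basis then has $h_{d-1}<h_d$ and $H-h_{d-1}\le N<H$, which gives \eqref{eqn.window}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.bases}]
Part (b) follows from Lemma \ref{lem.scale} by letting $M\to\infty$, since $\rho(M)\le\rho(H/A)$. For part (a), by Lemma \ref{lem.grow} it is enough to find a positive basis with
\[
\frac{N}{2A(2d+1)}\le H_0\le N\qquad\text{and}\qquad W_0\le(2d+1)A\,\rho\!\left(\frac N{2A}\right).
\]
If $N\ge A$, apply Lemma \ref{lem.scale} with $M=\lfloor N/A\rfloor\ge N/(2A)$. If $d<N<A$, take the standard triangulation of a lattice cube containing $\alpha$ into $d!$ unimodular simplices. Let $p_0,\dots,p_d$ be the vertices of the simplex that has $\alpha$ in its interior. The vectors $(\alpha-p_i,1)$ form a positive basis with $H_0=d+1$ and $W_0\le(d+1)\sqrt d$. This suffices, because $\rho(t)=\sqrt d/2$ for $t\le1$.
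\end{proof}

\section{Proof of Theorem \ref{thm.lower}}\label{sec.lower}

Let the blocks be $[a_{j-1},a_j)$ for $1\le j\le b$, where $a_0=0$ and $a_b=N$. Let $f_j$ be the indicator function of the piece used on the $j$th block, and let $\mu_j$ be its volume. For almost every $z\in\R^d$,
\begin{equation}\label{eqn.tess}
\sum_{j=1}^b\ \sum_{a_{j-1}\le n<a_j}\ \sum_{m\in\Z^d}f_j(z-n\alpha-m)=1.
\end{equation}
Integrating over a unit cube gives
\begin{equation}\label{eqn.one}
\sum_{j=1}^b(a_j-a_{j-1})\mu_j=1.
\end{equation}
Now subtract from \eqref{eqn.tess} the same identity at $z-\alpha$. The sums over $n$ telescope, and we get
\begin{equation}\label{eqn.tele}
\sum_{j=1}^b\sum_{m\in\Z^d}\bigl(f_j(z-a_{j-1}\alpha-m)-f_j(z-a_j\alpha-m)\bigr)=0.
\end{equation}

We lift this identity from the torus to $\R^d$. Form a graph on $\{0,\dots,b\}$ by joining $k$ and $l$ when $\|(a_k-a_l)\alpha\|\le2\varepsilon$. Working along a spanning tree of each component, choose points $y_k\in a_k\alpha+\Z^d$ so that $|y_k-y_l|\le2b\varepsilon$ whenever $k$ and $l$ are in the same component. For a component $J$ put
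\[
g_J(z)=\sum_{j:\,j-1\in J}f_j(z-y_{j-1})-\sum_{j:\,j\in J}f_j(z-y_j),
\]
where $j$ ranges over $1,\dots,b$. Then \eqref{eqn.tele} says that $\sum_J\sum_mg_J(z-m)=0$ almost everywhere.

The function $g_J$ is supported in the union $E_J$ of the closed balls of radius $\varepsilon$ about the points $y_k$, $k\in J$. If $E_J+m$ meets $E_{J'}+m'$, then $J=J'$ by the definition of the graph. Then also $m=m'$, because $E_J$ has diameter at most $2(b+1)\varepsilon<1$. Consequently each $g_J$ vanishes almost everywhere.

Summing the equations $\int z\,g_J(z)\,dz=0$ over all $J$ gives
\[
\sum_{j=1}^b\mu_j(y_j-y_{j-1})=0.
\]
Here $y_j-y_{j-1}=(a_j-a_{j-1})\alpha-p_j$ for some $p_j\in\Z^d$. By \eqref{eqn.one} it follows that $\alpha=\sum_j\mu_jp_j$. So the $\Q$-span of the volumes contains $1,\alpha_1,\dots,\alpha_d$, and has dimension at least $d+1$. This proves the first assertion.

If $\|N\alpha\|>2b\varepsilon$, then the component $J$ that contains $0$ does not contain $b$. The equation $\int g_J=0$ reads
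\[
\sum_{j=1}^b\bigl(\mathbf 1_J(j-1)-\mathbf 1_J(j)\bigr)\mu_j=0.
\]
The coefficients add up to $\mathbf 1_J(0)-\mathbf 1_J(b)=1$, so the relation remains non-trivial after we collect equal volumes. The different volumes are thus linearly dependent over $\Q$, and they span a space of dimension at least $d+1$. Hence there are at least $d+2$ of them.\qed

\section{Proof of Theorem \ref{thm.tri}}\label{sec.tri}

Let $d=2$, and take the basis from Proposition \ref{prop.bases}(a), so that
\begin{equation}\label{eqn.window2}
H-\min(h_1,h_2)\le N\le H.
\end{equation}
Since $w$ is injective on $\Lambda$, we identify points of $\Lambda$ with their projections. Say that a parallelogram \eqref{eqn.tiles} has \emph{type} $i$, and call its vertex of greatest height its \emph{top}. A point $z\in\Lambda$ is the top of a parallelogram of type $i$ exactly when $H-h_i\le h(z)<H$. We must remove the vertices with $N\le h(z)<H$. Any parallelogram that has such a vertex has such a top.

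Split the vertices to be removed into maximal progressions $z_1,\dots,z_k$ with common difference $v_0$. For one such progression put $z_0=z_1-v_0$, and note that $h(z_0)<N$. By \eqref{eqn.window2}, each of $z_1,\dots,z_k$ is the top of a parallelogram of type $1$ and of one of type $2$. By maximality, $z_k$ is the only one of them that is the top of a parallelogram of type $0$.

These $2k+1$ tiles fill the three parallelograms spanned at $z_k$ by two of the vectors $-kw_0$, $-w_1$, $-w_2$. By \eqref{eqn.relation} and (P2), their union is the convex hexagon with consecutive vertices
\[
z_0,\quad z_0-v_1,\quad z_k-v_1,\quad z_k-v_1-v_2,\quad z_k-v_2,\quad z_0-v_2.
\]
The vertices of the tiling inside this hexagon are $z_1,\dots,z_k$. Those on its boundary are $z_0$, $z_k-v_1-v_2$, and the points $z_t-v_1$ and $z_t-v_2$ for $0\le t\le k$. All of the latter have height less than $N$, by \eqref{eqn.window2}.

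Retile the hexagon by cutting it along the segments from $z_t-v_1$ to $z_t-v_2$, for $0\le t\le k$. This produces $k$ translates of the parallelogram spanned by $w_0$ and $w_1-w_2$, and the two triangles
\[
(z_0,\ z_0-v_1,\ z_0-v_2)\qquad\text{and}\qquad(z_k-v_1,\ z_k-v_2,\ z_k-v_1-v_2).
\]
These triangles are translates of the two halves into which the diagonal parallel to $w_1-w_2$ cuts a parallelogram of type $0$. The edges on the boundary of the hexagon are unchanged.

Different progressions involve different tiles, so we can do this for all of them at once. The result is a $\Z^2$-invariant edge-to-edge tiling whose vertices are the points of height in $[0,N)$. Now cut each parallelogram along a diagonal that depends only on its translation class, using the diagonal parallel to $w_1-w_2$ for type $0$. Every triangle is then a translate of one of the two halves of one of four parallelograms, and its diameter is at most $W$.\qed

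\section{Proofs of Theorems \ref{thm.enum} and \ref{thm.convex}}\label{sec.dual}

Let $G=\Z+\alpha_1\Z+\dots+\alpha_d\Z$. This is a free abelian group of rank $d+1$, and $x\mapsto\ip{x}{\alpha}$ identifies $\Z^d$ with the dense subgroup $G/\Z$ of the circle. Call a finite set $X\subset G/\Z$ \emph{regular} if its different gap lengths form a $\Z$-basis $\theta_0,\dots,\theta_d$ of $G$. For example, $X_0=\{0,\alpha_1,\dots,\alpha_d\}$ is regular, because its $d+1$ gap lengths generate $G$.

Suppose that $X$ is regular and that $\theta_p>\theta_q$. To \emph{cut $p$ by $q$} is to add one point to each arc of length $\theta_p$, dividing it into arcs of lengths $\theta_q$ and $\theta_p-\theta_q$. The order of the two parts may be chosen separately for each arc. The resulting set is regular, with $\theta_p-\theta_q$ in place of $\theta_p$.

The next lemma shows that cuts can reach any given point. Pairing a largest coefficient with a smallest one is a familiar way of making a vector non-negative by Perron transformations, which go back to Zariski \cite{Zar}. Here we must also follow the arc that contains the point.

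\begin{lemma}\label{lem.reach}
Let $X$ be regular and let $y\in G/\Z$. Then a finite sequence of cuts turns $X$ into a set containing $y$.
\end{lemma}

\begin{proof}
As long as $y$ has not been reached, it lies inside an arc $I$, of length $\theta_i$ say. Write the signed distance from the midpoint of $I$ to $y$ as $\sum_kc_k\theta_k$. Then $c_i\in\Z+\frac12$, the other $c_k$ are integers, and $|\sum_kc_k\theta_k|<\theta_i/2$. Reversing the orientation of the circle changes the signs of all the $c_k$.

Suppose first that $|c_i|\ge\frac32$. Then the coefficients take both signs. Let $c_p\ge1$ be a largest one and $c_q\le-1$ a smallest one. By symmetry we may assume that $\theta_p>\theta_q$. Cut $p$ by $q$, always placing the part of length $\theta_q$ on the right. If this does not reach $y$, then the pair $(c_p,c_q)$ is replaced by
\[
\begin{cases}
(c_p,\ c_p+c_q)&\text{if }p\ne i,\\
(c_p,\ c_p+c_q+\frac12)&\text{if $p=i$ and $y$ is in the left part of $I$},\\
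(c_p-\frac12,\ c_p+c_q)&\text{if $p=i$ and $y$ is in the right part of $I$}.
\end{cases}
\]
Indeed, the change of basis alone gives the first line. In the second case the midpoint also moves left by $\theta_q/2$, and in the third it moves right by $(\theta_p-\theta_q)/2$. The other coefficients are unchanged.

In each case $c_q$ is replaced by a number strictly between $c_q$ and $c_p$, while $c_p$ stays fixed or moves strictly inside this range. So either $\max_kc_k-\min_kc_k$ decreases, or it stays the same and fewer coefficients attain an extreme value. All coefficients lie in $\frac12\Z$, so this can happen only finitely often. Eventually, therefore, we reach $y$, or the arc containing $y$ has $|c_i|=\frac12$.

In the second event we may assume by symmetry that $c_i=-\frac12$. The distance from the left end of $I$ to $y$ is then
\[
\ell=\sum_{k\ne i}c_k\theta_k,\qquad0<\ell<\theta_i.
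\]
While one of these $c_k$ is negative, choose a largest and a smallest among them, and cut the longer of the two corresponding lengths by the shorter. This affects neither $I$ nor $c_i$, and it replaces one of the two chosen coefficients by their sum. As before the process terminates, now with $c_k\ge0$ for all $k\ne i$. Thus $\ell=\theta_{k_1}+\dots+\theta_{k_r}$ with all $k_s\ne i$. Since $\ell<\theta_i$, we can cut $i$ by $k_1,\dots,k_r$ in turn, placing the part of length $\theta_{k_s}$ on the left each time. The last point added to $I$ is $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.enum}]
List the elements of $G/\Z$ in any order. Starting from $X_0$, use Lemma \ref{lem.reach} to reach each of them in turn. Enumerate first the points of $X_0$ and then the points added by the successive cuts, one at a time. This is an enumeration of $G/\Z$, and hence of $\Z^d$. An initial segment with at most $d+1$ points has at most $d+1$ gap lengths. While we cut $p$ by $q$, the gap lengths are among $\theta_0,\dots,\theta_d$ and $\theta_p-\theta_q$. At the end of each cut there are exactly $d+1$. This proves the assertions about our enumeration.

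Now take any enumeration. Its long initial segments contain $X_0$, so their gap lengths generate $G$. Suppose that all sufficiently long segments have at most $d+1$ gap lengths. For each of them the different lengths are then linearly independent over $\Q$. Choose such a segment with more than $d+1$ points, so that some length $\theta$ occurs at least twice. By density, there is a first later step at which an arc of length $\theta$ is divided, into lengths $\theta'$ and $\theta''$ say. After this step $\theta$, $\theta'$ and $\theta''$ all occur, and $\theta=\theta'+\theta''$. This contradicts linear independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.convex}]
Take a positive basis from Proposition \ref{prop.bases}(b), and put $N=H$. Its dual basis $v_0^*,\dots,v_d^*$ is a basis of
\[
\Lambda^*=\{(x,\ell):x\in\Z^d,\ \ell+\ip{x}{\alpha}\in\Z\}.
\]
We have $h(v_i^*)=\ip{v_i^*}{e}=\theta_i$ and $e=\sum_ih_iv_i^*$. Choose $\gamma_0,\dots,\gamma_d\in(\frac13,\frac23)$ so that no two of the numbers $th_i+\gamma_i$ are integers for the same real $t$; almost every choice will do. Consider the lattice path
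\[
u(t)=\sum_{i=0}^d\lfloor th_i+\gamma_i\rfloor\,v_i^*\qquad(t\in\R).
\]
It satisfies $u(t+1)=u(t)+e$, and each of its steps is a single vector $v_i^*$. In each period it makes $h_i$ steps of type $i$. So the heights of its points form a $\Z$-invariant subset of $\R$ with $H$ points modulo $1$, whose gap lengths are exactly $\theta_0,\dots,\theta_d$.

Let $K$ be the set of $x\in\R^d$ for which there is an $s\in\R$ with
\[
0\le sh_i+\gamma_i-\ip{x}{w_i}<1\qquad(0\le i\le d).
\]
This is the projection of a half-open parallelotope in $\R^{d+1}$, so it is bounded and convex. Taking $s=0$ shows that it contains the ball of radius $1/(3W)$ about $0$.

The coordinates of $(x,\ell)\in\Lambda^*$ in the dual basis are the integers $\ip{x}{w_i}+\ell h_i$. Hence $(x,\ell)=u(t)$ if and only if the inequalities above hold with $s=t-\ell$. The path therefore consists of the points $(x,\ell)\in\Lambda^*$ with $x\in K$. Modulo $1$, its heights are the numbers $-\ip{x}{\alpha}$ with $x\in K\cap\Z^d$, and these are distinct for distinct $x$. Reflecting the circle, we conclude that $K\cap\Z^d$ has $N$ elements and exactly $d+1$ gap lengths. The bound on $W$ in Proposition \ref{prop.bases}(b) gives the stated radius.
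\end{proof}

\end{document}
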